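\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Sym{\operatorname{Sym}}
\def\Gr{\operatorname{Gr}}
\def\GL{\operatorname{GL}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\gr{\operatorname{gr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\fg}{\mathfrak g}
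\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}

\title[Horospherical varieties and fundamental forms]{Characterizations of horospherical varieties of Picard number one by fundamental forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{horospherical variety, variety of minimal rational tangents, fundamental form, symbol algebra}
\subjclass[2020]{14J45, 14M27, 32M12, 53A20}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective horospherical variety of Picard number one, other than $F_4/P_3$, whose variety of minimal rational tangents is linearly degenerate. Let $M$ be a Fano manifold of Picard number one whose variety of minimal rational tangents is irreducible and has the same fundamental forms as that of $X$. We prove that $\dim M\leq \dim X$, with equality only if $M$ is biholomorphic to $X$. We also show that, for every nonhomogeneous smooth horospherical variety of Picard number one, the projective equivalence required in the theorems of Hong--Kim and Hwang--Li can be replaced by agreement to order at most four. For the three types treated by Hong and Kim we find the optimal order.
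\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complex Fano manifold of Picard number one and let $\cK$ be a minimal rational component on $M$. The tangent directions of the members of $\cK$ through a general point $x$ form the variety of minimal rational tangents $\cC_x\subset \PP T_xM$. In the program of Hwang and Mok one asks how much of $M$ can be read off from the projective geometry of $\cC_x$.

The question has been studied most thoroughly for horospherical varieties, that is, normal varieties on which a reductive group $L$ acts with an open orbit that is a torus bundle over a flag variety. The smooth projective ones of Picard number one are known.

\begin{theorem}[Theorem 0.1 of \cite{Pa}] \label{thm:list}
A smooth projective horospherical variety of Picard number one is either homogeneous or determined by its two closed orbits $L/P^{\alpha}$ and $L/P^{\beta}$. In the second case $(L,\alpha,\beta)$ is one of
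\begin{gather*}
(B_m,\alpha_{m-1},\alpha_m)\ (m\geq 3),\qquad (B_3,\alpha_1,\alpha_3),\qquad (C_m,\alpha_{i+1},\alpha_i)\ (1\leq i<m),\\
(F_4,\alpha_2,\alpha_3),\qquad (G_2,\alpha_2,\alpha_1).
\end{gather*}
\end{theorem}

For such a variety $X$, write $\bS\subset\PP T_oX$ for its variety of minimal rational tangents at a general point $o$. The following theorem is due to Mok and Hong--Hwang in the homogeneous case, to Hwang--Li for the types $C_m$ and $G_2$, and to Hong--Kim for the other three types.

\begin{theorem}[\cite{Mk08}, \cite{HH}, \cite{HL19}, \cite{HL21}, Theorem 1.3 of \cite{HK}] \label{thm:known}
Let $X$ be a rational homogeneous variety associated to a long root or a nonhomogeneous variety in Theorem \ref{thm:list}. A Fano manifold $M$ of Picard number one is biholomorphic to $X$ as soon as $\cC_x\subset\PP T_xM$ is projectively equivalent to $\bS\subset \PP T_oX$ for general $x$.
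\end{theorem}

Here the whole embedded variety $\cC_x$ has to be known. Our main result says that its most basic local invariants, the fundamental forms at a general point (Definition \ref{def:forms}), are enough.

\begin{theorem} \label{thm:main}
Let $X$ be one of the following:
\begin{enumerate}
\item[\rm(a)] a rational homogeneous variety associated to a long root which is not Hermitian symmetric;
\item[\rm(b)] $(B_m,\alpha_{m-1},\alpha_m)$ for $m\geq3$, $(F_4,\alpha_2,\alpha_3)$ or $(G_2,\alpha_2,\alpha_1)$;
\item[\rm(c)] $(B_3,\alpha_1,\alpha_3)$.
\end{enumerate}
Let $M$ be a Fano manifold of Picard number one with a minimal rational component. Suppose that, for general $x\in M$, the variety $\cC_x$ is irreducible and has the same fundamental forms as $\bS$. Then $\dim M\leq\dim X$, and equality holds if and only if $M$ is biholomorphic to $X$.
\end{theorem}

Apart from $F_4/P_3$, the classes (a) and (b) contain all smooth projective horospherical varieties of Picard number one for which $\bS$ is linearly degenerate.

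The fundamental forms are far from determining $\bS$ as a projective variety. For $(B_m,\alpha_{m-1},\alpha_m)$, the variety $\bS$ is a rational normal scroll of degree $2m-1$, and it shares its fundamental forms with smooth scrolls of arbitrarily large degree over any curve (Example \ref{ex:scrolls}). The inequality in Theorem \ref{thm:main} can be strict, and the theorem does not extend to all Hermitian symmetric spaces (Example \ref{ex:sharp}).

For the nonhomogeneous varieties we can say how many derivatives of $\cC_x$ are needed.

\begin{theorem} \label{thm:jets}
Let $X$ be a nonhomogeneous variety in Theorem \ref{thm:list} and define $r$ by the following table.
\begin{center}
\begin{tabular}{c|l}
$r$ & $X$\\ \hline
$2$ & $(B_3,\alpha_1,\alpha_3)$\\
$3$ & $(B_m,\alpha_{m-1},\alpha_m)$, \ $(F_4,\alpha_2,\alpha_3)$, \ $(C_m,\alpha_{i+1},\alpha_i)$ with $i\geq2$\\
$4$ & $(G_2,\alpha_2,\alpha_1)$, \ $(C_m,\alpha_2,\alpha_1)$
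\end{tabular}
\end{center}
Let $M$ be a Fano manifold of Picard number one with $\dim M=\dim X$. If, for general $x\in M$, the variety $\cC_x$ is irreducible and agrees with $\bS$ to order $r$, then $M$ is biholomorphic to $X$.

For $(B_m,\alpha_{m-1},\alpha_m)$, $(F_4,\alpha_2,\alpha_3)$ and $(B_3,\alpha_1,\alpha_3)$ the statement is false with $r-1$ in place of $r$.
\end{theorem}

We do not know whether the values of $r$ for the types $C_m$ and $G_2$ are optimal, nor whether Theorem \ref{thm:main} holds for $F_4/P_3$ or for $(C_m,\alpha_{i+1},\alpha_i)$.

The rigidity of projective varieties with given fundamental forms or jets has been studied by Griffiths--Harris \cite{GH}, Hwang--Yamaguchi \cite{HY} and Landsberg--Robles \cite{LR}, among others. In particular, \cite{HY} shows that an equivariantly embedded Hermitian symmetric space with no projective space or quadric factor is determined by its fundamental forms. For those $X$ in (a) whose $\bS$ has no such factor, Theorem \ref{thm:main} therefore follows from earlier work. When $X$ is a contact manifold, our contribution is only to show that $M$ is again contact. After that we use results of Druel \cite{Dr}, Kebekus \cite{Ke05} and Hwang \cite{Hw26}. The homogeneity of contact Fano manifolds, announced in \cite{HLW}, is not used.

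Our task is to recover $\cC_x$ from its fundamental forms, so that Theorem \ref{thm:known} can be applied. There are two steps. First, the osculating flag of $\cC_x$ degenerates the symbol algebra of the distribution spanned by $\cC_x$ to a quotient of the symbol algebra of $X$. This gives the inequality. In case (a), when equality holds and $X$ is not contact, Kostant's theorem shows that the degeneration is trivial. Second, in case (b) we find a foliation of $M$ by projective spaces of degree one, and determine $\cC_x$ from the way in which the leaves meet each other.

Section \ref{sect:vmrt} collects facts on rational curves and fundamental forms. Symbol algebras are compared in Section \ref{sect:symbol}, and case (a) is settled in Section \ref{sect:homogeneous}. Case (b) occupies Section \ref{sect:projective} and Section \ref{sect:leaves}, and case (c) is treated in Section \ref{sect:B3}. The last section contains the proof of Theorem \ref{thm:jets} and the examples.

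\section{Varieties of minimal rational tangents} \label{sect:vmrt}

\subsection{Definitions and properties}

Throughout, $M$ is a Fano manifold of Picard number one and $\cK$ is a \emph{minimal rational component}, that is, a dominating component of the space of rational curves whose degree is minimal among such components. Let $\mu:\cU\to M$ be the evaluation map of the universal family and put $\cU_x=\mu^{-1}(x)$. We always assume that $\cC_x$ is irreducible for general $x$, and denote its dimension by $p$. A member $C$ of $\cK$ is \emph{standard} if $TM|_C\simeq\cO(2)\oplus\cO(1)^p\oplus\cO^{\dim M-p-1}$, where restriction means pull-back to the normalization.

Let $D\subset TM$ be the saturated subsheaf whose general fiber $D_x$ is spanned by the affine cone $\widehat{\cC}_x$. Let $D=D^1\subset D^2\subset\cdots$ be the saturated subsheaves obtained by taking successive brackets with $D$. At a general point $x$, the bracket of vector fields makes
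$$\fn=\bigoplus_{i\geq1}\fn_{-i},\qquad \fn_{-i}=D^i_x/D_x^{i-1},$$
into a graded Lie algebra generated by $\fn_{-1}=D_x$, the \emph{symbol algebra} of $D$.

\begin{proposition}[\cite{Hw01}, \cite{HM99}, \cite{HM04}, \cite{Ke02}] \label{prop:basic}
Let $x\in M$ be general.
\begin{enumerate}
\item $\cU_x$ is a projective manifold, its members are immersed at $x$, and the tangent map $\tau_x:\cU_x\to\cC_x$ is the normalization. The map $\tau_x$ is an immersion at every standard member.
\item A general member of $\cK$ is standard and avoids any given subset of codimension two. The relative tangent bundle of $\mu$ restricts to $\cO(-1)^p$ on it.
\item $\dim\fn=\dim M$.
\item The cone $\widehat{\cC}_x$ is \emph{isotropic}: $[\beta,T_\beta\widehat{\cC}_x]=0$ in $\fn$ for every smooth point $\beta$ of $\widehat{\cC}_x$.
\end{enumerate}
\end{proposition}

\subsection{Lines}

Let $H$ be an ample line bundle on a projective variety $Z$. A rational curve of $H$-degree one will be called a \emph{line}. Lines form a proper family, so by bend-and-break only finitely many of them pass through two distinct points.

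\begin{proposition}[Theorem 2.2 of \cite{Fu89}] \label{prop:fujita}
Suppose that $Z$ is normal of dimension $d$, and that a resolution $\widetilde Z$ carries a free rational curve of $H$-degree one and anticanonical degree at least $d+1$. Then $(Z,H)\simeq(\PP^d,\cO(1))$.
\end{proposition}

Indeed, $K_{\widetilde Z}+tH$ has no sections for $1\leq t\leq d$. Under this condition Fujita's theorem gives a birational morphism $\widetilde Z\to\PP^d$ which pulls $\cO(1)$ back to $H$.

We call a line \emph{cuspidal} if its normalization map is not an immersion. The next lemma uses an argument of Kebekus \cite{Ke02}.

\begin{lemma} \label{lem:cusp}
Let $\gamma$ be a cuspidal line. For all but finitely many $z\in\gamma$, the curve $\gamma$ is isolated among the cuspidal lines through $z$.
\end{lemma}

\begin{proof}
Let $f:\PP^1\to\gamma$ be the normalization and let $df_a=0$. Since $f$ is constant on the double point $2a$, it makes sense to ask that a section of $f^*H$ be constant on $2a$. Up to scale there is one such nonzero section, and it vanishes at a point $a^\dagger\neq a$. We exclude the finitely many points $f(a)$ and $f(a^\dagger)$.

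If $\gamma$ is not isolated, it belongs to a nonconstant family of cuspidal lines through $z$ over a smooth complete curve. After a base change, the corresponding ruled surface has a section $\sigma_0$ contracted to $z$ and a section $\sigma$ of non-immersive points. The sections $\sigma$ and $\sigma^\dagger$ are disjoint, so no other curve has negative self-intersection. As $\sigma_0^2<0$, the section $\sigma_0$ is one of them, and $z$ is an excluded point.
\end{proof}

\subsection{Fundamental forms}

\begin{definition} \label{def:forms}
Let $Z$ be an irreducible projective variety and let $\beta$ be a general point of its cone. The \emph{osculating space} $F_j$ is spanned by the derivatives of order at most $j$ of a local parametrization of $\widehat Z$ at $\beta$. Thus $F_0=\CC\beta$, $F_1=T_\beta\widehat Z$, and $F_j$ is the linear span of $\widehat Z$ for large $j$. The derivatives of order $j$ induce a surjection $\Sym^j(F_1/F_0)\to F_j/F_{j-1}$, the $j$-th \emph{fundamental form}. We write $II$ and $III$ for $j=2,3$.

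We say that $Z$ \emph{has the same fundamental forms as} $\bS$ if, for general $\beta$, there are isomorphisms from the spaces $F_j/F_{j-1}$ to those of $\bS$ at a general point which identify all these maps. The ambient spaces may have different dimensions.

When the ambient spaces have the same dimension, we say that $Z$ \emph{agrees with $\bS$ to order $r$} if, for general $z\in Z$, a projective isomorphism carries the $r$-jet of $\bS$ at a general point to the $r$-jet of $Z$ at $z$.
\end{definition}

If $E$ is a general member of a family of linear subspaces of a vector space, $E^{(j)}$ denotes the span of the derivatives of order at most $j$ of the local sections of the family.

\begin{lemma} \label{lem:isotropy}
Let $\widehat Z$ be an isotropic cone in a Lie algebra. Then $[F_0,F_2]=[F_1,F_1]=0$. If $\widehat Z$ is swept out by a family of linear spaces $E$, then $[E,E^{(1)}]=0$.
\end{lemma}

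\begin{proof}
Differentiating $[\beta,\partial_i\beta]=0$ gives $[\partial_j\beta,\partial_i\beta]+[\beta,\partial_i\partial_j\beta]=0$. One term is skew in $i,j$ and the other is symmetric, so both vanish. For sections $a,b$ of $E$ along a curve in the parameter space we have $[a,b]=0$, hence $[a,b']=[b,a']$. Polarizing $[a,a']=0$ gives $[a,b']=-[b,a']$.
\end{proof}

\section{Symbol algebras} \label{sect:symbol}

In this section $X$ belongs to (a) or (b), and $\bU$ is the linear span of $\widehat\bS$.

\subsection{The models} \label{sect:models}

Let $\fm$ be the graded Lie algebra generated by $\bU$ in degree $-1$, subject to the relations $[\beta,T_\beta\widehat\bS]=0$. In each case there is a decomposition $\bU=\bU_0\oplus\bU_1\oplus\bU_2\oplus\bU_3$ such that $\bS$ is parametrized near a general point by
$$s(u)=s_0+u+s_2(u)+s_3(u),\qquad u\in\bU_1,$$
where $s_j$ is homogeneous of degree $j$ and its values span $\bU_j$. Up to constants, $s_2$ and $s_3$ are the fundamental forms. We give $\bU_j$ \emph{weight} $j$. The relations are homogeneous, so weights extend to $\fm$. Let $\fm_{i,j}$ be the part of degree $-i$ and weight $j$.

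\smallskip
\emph{Case} (a). Let $\fg=\bigoplus\fg_i$ be the simple Lie algebra graded by the long simple root $\alpha$. Then $\bU=\fg_{-1}$, the variety $\bS$ is the closed $G_0$-orbit, and $\fm=\bigoplus_{i<0}\fg_i$ (Propositions 1 and 7 of \cite{HM02}). The coroot $\alpha^\vee$ has eigenvalues $0,\pm1$ on $\fg_0$. Its eigenspace $\fu$ for the eigenvalue $1$ is abelian. We take for $\bU_j$ the eigenspace in $\fg_{-1}$ with eigenvalue $j-2$, and $s=\exp(u)\cdot e_{-\alpha}$ with $u\in\fu\simeq\bU_1$.

\smallskip
\emph{Case} (b). By Section 4 of \cite{HK}, $\bU=V\oplus(\Sym^kV\otimes W)$, and $\bS$ is the closure of the set of points $[c\,\xi+\xi^k\otimes\eta]$ with $c\in\CC$, $\xi\in V$, $\eta\in W$. Equivalently, $\bS$ is the scroll $\PP(\cO(-1)\oplus\cO(-k)^{w})$ over $\PP^{v-1}$ in its complete tautological embedding. Here $v=\dim V$, $w=\dim W$ and $k$ are given in the table below.

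The rulings $E$ of $\bS$ satisfy $V\subset E^{(1)}$, so $V$ is central in $\fm$ by Lemma \ref{lem:isotropy}. By case (a), $\fm=V\oplus\fl_-$, where $\fl_-$ is the algebra attached to the closed orbit $L/P^\alpha$ (cf.\ Section 5.2 of \cite{HK}). In type $B_m$ we have $\fl_{-2}=(\wedge^2V)^2\otimes\wedge^2W$. In type $G_2$ we have $\fl_{-2}=(\wedge^2V)^3\otimes W^2$. In type $F_4$ we have $\fl_{-2}=\Sym^2(\wedge^2V)\otimes\wedge^2W$ and $\fl_{-3}=(\wedge^3V)^2\otimes W\otimes\wedge^2W$. The deeper terms vanish, and $V=\{u\in\bU:[u,\bU]=0\}$.

The group $\GL(V)\times\GL(W)$ and the unipotent maps given by contraction with $\Sym^{k-1}V^*\otimes W^*$ act transitively on $\bS\setminus\PP V$. Writing $V=\CC\xi_0\oplus V'$ and $W=\CC\eta_0\oplus W'$, we may therefore take
\begin{equation} \label{eq:param}
s=c(\xi_0+t)+(\xi_0+t)^k\otimes(\eta_0+\eta),\qquad (t,c,\eta)\in V'\oplus\CC\oplus W'.
\end{equation}
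The nonzero dimensions of the spaces $\fm_{i,j}$ are as follows. The last row refers to the contact manifolds in (a).
\begin{center}
\small
\begin{tabular}{l|c|c|c|c}
 & $(v,w,k)$ & $\fm_{1,0},\dots,\fm_{1,3}$ & $\fm_{2,3},\fm_{2,4},\dots$ & $\fm_{3,5},\fm_{3,6}$\\ \hline
$B_m$ & $(2,m-1,2)$ & $1,\,m,\,m,\,m-2$ & $m-2,\ \binom{m-2}{2}$ & \\
$F_4$ & $(3,2,2)$ & $1,\,4,\,7,\,3$ & $3,\,2,\,1$ & $1,\,1$\\
$G_2$ & $(2,1,3)$ & $1,\,2,\,2,\,1$ & $1$ & \\
contact & & $1,\,p,\,p,\,1$ & $1$ &
\end{tabular}
\end{center}
In (a) and (b) we have $\dim\fm=\dim X$, and in each row of the table
\begin{equation} \label{eq:sum}
\sum_{i,j}(2i-j)\dim\fm_{i,j}=p+2 .
\end{equation}

\subsection{Degeneration of the symbol algebra}

Assume that $\cC_x$ has the same fundamental forms as $\bS$. The osculating flag at a general $\beta$ identifies $\gr D_x$ with $\bU$. Define $F_j\fn_{-i}$ as the span of the iterated brackets of elements of $F_{j_1},\dots,F_{j_i}$ with $j_1+\dots+j_i\leq j$.

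\begin{proposition} \label{prop:degeneration}
The identity of $\bU$ extends to a surjective homomorphism $\fm\to\gr\fn$. Hence $\dim M\leq\dim X$, and $\gr\fn\simeq\fm$ if equality holds.
\end{proposition}

\begin{proof}
By construction $\bU$ generates $\gr\fn$. Parametrize $\cC_x$ by a function $\beta(u)$ whose Taylor term of degree $j$ has class $s_j(u)$ in $F_j/F_{j-1}$. For $y\in\bU_1$, the term of degree $j-1$ of $[\beta(u),\partial_y\beta(u)]$ lies in $F_j\fn_{-2}$, and its class is the corresponding term of $[s(u),\partial_ys(u)]$. By Proposition \ref{prop:basic} (4), the relations of $\fm$ hold in $\gr\fn$. The rest follows from Proposition \ref{prop:basic} (3).
\end{proof}

The next proposition extends to the whole symbol algebra the degree argument by which fundamental forms are transported along rational curves in \cite{Mk08}, \cite{HH} and \cite{HK}.

\begin{proposition} \label{prop:transport}
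Assume that $\dim M=\dim X$, and that $X$ is contact or belongs to {\rm(b)}. Let $C$ be a general member of $\cK$. The bundles $\cN_i=(D^i/D^{i-1})|_C$ have filtrations by subbundles $F_j\cN_i$, compatible with the brackets, such that
$$\bigoplus_{i,j}\gr_j\cN_i\simeq\bigoplus_{i,j}\cO(2i-j)\otimes\fm_{i,j}$$
as bundles of Lie algebras. Moreover $F_1\cN_1$ is the positive part $\cO(2)\oplus\cO(1)^p$ of $TM|_C$.
\end{proposition}

\begin{proof}
The sheaves $D^i$ are subbundles near $C$. The filtration defined by the direction $\beta$ of $C$ at its general points extends by saturation to all of $C$, and remains compatible with the brackets.

The tangent map is holomorphic near the lifting of $C$ to $\cU$. Its $j$-th derivatives along the fibers of $\mu$ give a generically surjective map
$$\Sym^j(\cO(-1)^p)\otimes\cO(2)\longrightarrow\gr_j\cN_1 .$$
So the summands of $\gr_j\cN_1$ have degree at least $2-j$. Taking brackets, we see that those of $\gr_j\cN_i$ have degree at least $2i-j$. The sum of all the degrees is $\deg TM|_C=p+2$. By \eqref{eq:sum}, each inequality is an equality. The graded brackets are then sections of trivial bundles, hence constant.
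\end{proof}

\section{Rational homogeneous varieties} \label{sect:homogeneous}

Let $X$ belong to (a). Assume that $\cC_x$ has the same fundamental forms as $\bS$ and that $\dim M=\dim X$. Put $e=e_{-\alpha}$.

\begin{lemma} \label{lem:cocycle}
Let $\psi\in\Hom(\wedge^2\fm,\fm)$ be a cocycle of degree zero. Suppose that $\psi(\beta,y)\in[\beta,\fg]+[y,\fg]$ for general $\beta\in\widehat\bS$ and all $y\in T_\beta\widehat\bS$. Then $\psi$ is a coboundary.
\end{lemma}

\begin{proof}
In degree zero, $H^2(\fm,\fm)$ coincides with $H^2(\fm,\fg)$. By Kostant's theorem \cite{Ko61}, $H^2(\fm,\fg)$ has one irreducible $\fg_0$-summand for each simple root $\alpha'$ adjacent to $\alpha$. This summand is generated by a cochain
$$e_{-\alpha}^*\wedge e_{-\alpha-\alpha'}^*\otimes e_\gamma$$
for some root $\gamma$, and the Cartan subalgebra acts on this cochain by a character of multiplicity one in $\wedge^\bullet\fm^*\otimes\fg$.

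Let $\lambda(\psi)$ be the coefficient of $e_\gamma$ in $\psi(e_{-\alpha},e_{-\alpha-\alpha'})$. By multiplicity one, $\lambda$ vanishes on coboundaries and on the other summands. For the same reason $e_\gamma$ does not occur in $[e_{-\alpha},\fg]+[e_{-\alpha-\alpha'},\fg]$, since otherwise the character would occur in $\fm^*\otimes\fg$. Now $e_{-\alpha-\alpha'}$ is tangent to $\widehat\bS$ at $e_{-\alpha}$, so the hypothesis gives $\lambda(g\cdot\psi)=0$ for general $g\in G_0$. By irreducibility, the component of $[\psi]$ in this summand is zero.
\end{proof}

\begin{lemma} \label{lem:normal}
Suppose that $X$ is not contact. If a holomorphic map $\nu:\fu\to\bU_2\oplus\bU_3$ satisfies $[\nu,\partial_ys]+[s,\partial_y\nu]=0$ for all $y\in\fu$, then $\nu=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:isotropy}, $[e,\bU_j]=0$ and $\fm_{2,j}=0$ for $j\leq2$. Since $\fg_{-2}\neq0$, it follows that $\bU_3\neq0$. By $\mathfrak{sl}_2$-theory, $[e,\cdot\,]$ is injective on $\bU_3$. As $\bU$ is irreducible, $\bU_3$ is the space of its $\fu$-invariants, and it is irreducible under the centralizer of $\alpha^\vee$ in $\fg_0$.

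We claim that $[\bU_1,\bU_3]\neq0$. Otherwise $[e,\bU_3]$ consists of $\fu$-invariants. It lies in the part of smallest weight of the irreducible module $\fg_{-2}$, so $\alpha^\vee$ acts on $\fg_{-2}$ by a scalar. Each simple factor of $\fg_0$ contains a simple root adjacent to $\alpha$, and hence acts trivially on $\fg_{-2}$. Thus $\dim\fg_{-2}=1$. The bracket is then a nondegenerate form on $\fg_{-1}$, and $\dim\fg_{-1}\geq4$, so the Jacobi identity gives $\fg_{-3}=0$. This is the contact case, and the claim follows. By irreducibility, no nonzero element of $\bU_3$ commutes with $\bU_1$.

Write $\exp(-u)\cdot\nu(u)=n_2+n_3$ with $n_j\in\bU_j$. The equation becomes
$$[n_2+n_3,\,y\cdot e]+[e,\,y\cdot n_2+\partial_yn_3]=0 .$$
Its part of weight $4$ gives $n_3=0$. Applying $y$ to $[e,n_2]=0$ gives $[n_2,y\cdot e]=[e,y\cdot n_2]$. So the equation reads $2[e,y\cdot n_2]=0$. Hence $n_2$ is $\fu$-invariant, and $n_2=0$.
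\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(a)}]
The inequality is Proposition \ref{prop:degeneration}. Assume equality, and suppose first that $X$ is not contact. Split the filtration of $\fn$, so that $\fn=\fm$ as vector spaces. The bracket of $\fn$ is $[\,,\,]+\psi_1+\psi_2+\cdots$, where $\psi_q$ lowers weights by $q$. Near $\beta$, the variety $\cC_x$ is a graph $s+\nu_1+\nu_2+\cdots$, where $\nu_q$ has values in $\bU_2\oplus\bU_3$ and its $\bU_j$-component is homogeneous of degree $j+q$.

Suppose that $\psi_l=0$ and $\nu_l=0$ for $l<q$. By the Jacobi identity $\psi_q$ is a cocycle, and isotropy gives
$$\psi_q(s,\partial_ys)+[\nu_q,\partial_ys]+[s,\partial_y\nu_q]=0 .$$
By Lemma \ref{lem:cocycle}, $\psi_q$ is the coboundary of a map which lowers weights by $q$. Changing the splitting by this map, we achieve $\psi_q=0$ without affecting $\psi_l$ and $\nu_l$ for $l<q$. Then $\nu_q=0$ by Lemma \ref{lem:normal}. The splitting is changed only finitely many times, so in the end all $\nu_q$ vanish. Thus $\cC_x$ is projectively equivalent to $\bS$, and Theorem \ref{thm:known} applies.

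Now let $X$ be contact. Then $D$ is the kernel of a twisted $1$-form $\theta$. By Proposition \ref{prop:transport}, the section $\theta\wedge(d\theta)^{p+1}$ has no zero on a general member of $\cK$. Since $M$ has Picard number one, it has no zero at all. So $M$ is a contact manifold, different from projective space, and $\cK$ is a family of contact lines.

If $\dim M=5$, then $M$ is the adjoint variety of $G_2$ by Druel's classification \cite{Dr}, and so is $X$. Otherwise $p\geq2$. By \cite{Ke05}, $\cC_x$ is a smooth Legendrian subvariety of $\PP D_x$. By \cite{Hw26}, a smooth Legendrian variety of dimension at least two, whose third fundamental form at a general point is that of a subadjoint variety, is that subadjoint variety. Hence $\cC_x\simeq\bS$, and Theorem \ref{thm:known} applies again.
\end{proof}

\section{Projective geometry of varieties of minimal rational tangents} \label{sect:projective}

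In this section and the next, $X$ belongs to (b), the variety $\cC_x$ has the same fundamental forms as $\bS$, and $\dim M=\dim X$. Thus $\gr\fn\simeq\fm$ and $p=v+w-1$.

By \eqref{eq:param}, $\bU_1=V'\oplus Q$, where $Q=\CC\oplus W'$ has dimension $w$. The form $II$ is the projection
$$\Sym^2\bU_1\longrightarrow\Sym^2\bU_1/\Sym^2Q=\Sym^2V'\oplus(V'\otimes Q).$$
The form $III$ is $t^2\otimes\eta$ if $k=2$, and $t^3$ if $k=3$.

\subsection{Rulings}

For general $\beta\in\widehat\cC_x$ let $E\subset F_1$ be the inverse image of $Q$. Since $\PP Q$ is the base locus of $II$, every linear subspace of $\widehat\cC_x$ through $\beta$ lies in $E$.

\begin{lemma} \label{lem:ruled}
The space $E$ is contained in $\widehat\cC_x$.
\end{lemma}

\begin{proof}
For local sections $\xi,\eta$ of the distribution $E$, let $a(\xi,\eta)\in F_1/E=V'$ be the class of $\partial_\xi\eta$. This defines a bilinear map on $Q$. If $a=0$, then $E$ is integrable and constant along its leaves, which proves the lemma.

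Let $w\geq2$. Modulo $F_1$, the identity $\partial_\xi\partial_\eta\xi-\partial_\eta\partial_\xi\xi=\partial_{\partial_\xi\eta-\partial_\eta\xi}\,\xi$ reads
$$a(\eta,\xi)\otimes\xi-a(\xi,\xi)\otimes\eta=(a(\xi,\eta)-a(\eta,\xi))\otimes\xi$$
in $V'\otimes Q$. Taking $\xi,\eta$ independent, we find first that $a$ is skew, and then that $3a(\eta,\xi)=0$.

In type $G_2$, choose a parametrization $\beta(t,u)$ with $\beta_u\in E$. Then $\beta_{uu}=a\beta_t+b\beta_u+c\beta$. As $III=t^3$, differentiation in $u$ preserves $F_2$. Differentiating the equation twice in $t$, we get $a\beta_{ttt}\in F_2$. Hence $a=0$.
\end{proof}

We call the spaces $E$ the \emph{rulings}. They form a family of dimension $v-1$, with tangent space $V'$. From the shape of $II$ and $III$ we obtain, for a general ruling:
\begin{equation} \label{eq:derivative}
\text{the derivative } V'\otimes E\to D_x/E\text{ is injective, and } E^{(2)}=D_x\text{ if }k=2 .
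\end{equation}
Let $B$ be the normalization of the closure of this family in $\Gr(w+1,D_x)$. We also write $E$ for the tautological bundle on $B$.

\begin{lemma} \label{lem:bundle}
The birational morphism $\PP E\to\cC_x$ induces an isomorphism $\PP E\simeq\cU_x$.
\end{lemma}

\begin{proof}
The morphism lifts to the normalization $\cU_x$. As $\cU_x$ is smooth, the exceptional locus of the lifting is a divisor.

A general line in a general ruling is free in $\cU_x$. Its deformations through a general point map to lines in $\cC_x$, so they stay in the ruling. Its anticanonical degree in $\cU_x$ is therefore $w+1$, the same as in $\PP E$, and it misses the exceptional divisor. Thus each exceptional component is the inverse image of a divisor of $B$. Its image in $\cC_x$ has dimension at most $v+w-3$. But this image contains a $\PP^w$ if $v=2$, and infinitely many of them if $v=3$. Hence there is no exceptional component.
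\end{proof}

\subsection{The center of the symbol algebra}

Put
$$\cV_x=\{u\in D_x:[u,D_x]=0\},\qquad D'=D_x/\cV_x,\qquad A=E\cap\cV_x,\qquad G=E/A\subset D',$$
where $E$ is a general ruling.

\begin{proposition} \label{prop:center} \
\begin{enumerate}
\item We have $\dim\cV_x=v$ and $\dim A=1$. The map $A:B\dashrightarrow\PP\cV_x$ is dominant, and the derivative $V'\otimes G\to D'/G$ is injective.
\item In type $F_4$, and in type $B_m$ with $m\geq4$, there is an isomorphism $D'\simeq\Sym^2V\otimes W$ under which the spaces $G$ are the spaces $\xi^2\otimes W$ for general $\xi\in V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\gr\cV_x\subset V$, we have $\dim\cV_x\leq v$. On the other hand $A^{(1)}\subset\cV_x$, and $\dim A^{(1)}=v\dim A$ by \eqref{eq:derivative}. If $A\neq0$, it follows that $\dim A=1$, $A^{(1)}=\cV_x$ and $\dim G^{(1)}=vw$. So for (1) it suffices to show that $A\neq0$.

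\smallskip
\emph{Type $G_2$.} In $\fm$, the space $\gr E=\bU_0\oplus Q$ commutes with $\bU_0\oplus\bU_1\oplus\bU_2$. Since $F_2\fn_{-2}=0$, this gives $[E,F_2]=0$. Then $A$ is the kernel of a map from the plane $E$ to the line $\Hom(D_x/F_2,\fn_{-2})$.

\smallskip
\emph{Type $B_m$.} Here $B$ is a curve. The second derivative is a linear map $E\to D_x/E^{(1)}$ from a space of dimension $w+1$ to one of dimension $w$. Let $a$ be a nonzero section of its kernel. For any section $g$ of $E$, Lemma \ref{lem:isotropy} gives
$$[a,g'']=-[a',g']=[a'',g]=0 .$$
Hence $a$ commutes with $E^{(2)}=D_x$, which proves (1).

For (2), note that $G^{(2)}=D'$ has dimension $3w$. Following Wilczynski, we choose a local frame $g(t):W\to G$ whose differential equation has no term in $g''$, say
$$g'''=g'\Phi+g\Psi,\qquad \Phi(t),\Psi(t)\in\operatorname{End}W .$$
Put $b_{ij}(\xi,\eta)=[g^{(i)}\xi,g^{(j)}\eta]$. By Lemma \ref{lem:isotropy}, the forms $b_{00},b_{01},b_{10},b_{03},b_{30}$ vanish. Hence $b:=b_{02}=-b_{11}=b_{20}$ is skew. We have $[E^{(1)},E^{(1)}]=\fn_{-2}$, because the corresponding equality holds in $\fm$. By dimensions, $b:\wedge^2W\to\fn_{-2}$ is an isomorphism.

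Differentiating the three expressions for $b$ gives $b'=b_{12}=b_{21}=-b_{12}-b_{21}$, so all of these vanish. Differentiating $b_{12}=b_{21}=0$ gives
$$b_{22}(\xi,\eta)=b(\xi,\Phi\eta)=b(\Phi\xi,\eta).$$
Thus $\xi\wedge\Phi\xi=0$ for all $\xi$, and $\Phi$ is a scalar $\kappa(t)$. Differentiating $b_{22}=\kappa b$ gives $\kappa'\,\xi\wedge\eta=\Psi\xi\wedge\eta+\xi\wedge\Psi\eta$. For $w\geq3$ this forces $\Psi=\kappa'/2$. The solutions of the scalar equation $g'''=\kappa g'+\frac12\kappa'g$ are spanned by $y_1^2,y_1y_2,y_2^2$, where $y_1,y_2$ are independent solutions of $y''=\frac14\kappa y$. This proves (2).

\smallskip
\emph{Type $F_4$.} Identify $W$ with $\fn_{-3}$ and put $P=\fn_{-2}^*$. The bracket defines a map $\Theta:D_x\to P\otimes W$, which is surjective because its counterpart for $\fm$ is. For $u\in\Ker\Theta$, the Jacobi identity gives $\Theta(b)[u,a]=\Theta(a)[u,b]$. Take $\Theta(a)=\sigma\otimes\eta$ and $\Theta(b)=\sigma'\otimes\eta'$, with $\eta,\eta'$ independent and $\sigma'$ arbitrary. We get $[u,a]=0$. Such elements $a$ span $D_x$, so the $3$-dimensional space $\Ker\Theta$ is $\cV_x$, and $D'=P\otimes W$.

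The Jacobi identity on $D'$ reads
$$\sum_{\rm cyclic}\big\langle\sigma_3,[\sigma_1\otimes\eta_1,\sigma_2\otimes\eta_2]\big\rangle\,\eta_3=0 .$$
Take $\eta_1=\eta_2$, independent of $\eta_3$. The coefficient of $\eta_3$ shows that the bracket is skew in $\eta_1,\eta_2$. Therefore
$$\big\langle\sigma_3,[\sigma_1\otimes\eta_1,\sigma_2\otimes\eta_2]\big\rangle=c(\sigma_1,\sigma_2,\sigma_3)\det(\eta_1,\eta_2),$$
where $c\neq0$ is symmetric in its first two arguments. The coefficient of $\eta_1$ shows that $c$ is totally symmetric.

A general $\beta\in\widehat\cC_x$ commutes with the hyperplane $F_4\fn_{-2}$, because $F_4\fn_{-3}=0$. So $\Theta(E)$ is a linear space of tensors of rank at most one. Also $[E,\fn_{-2}]=\fn_{-3}$, as this holds in $\fm$. Hence $\Theta(E)=\sigma\otimes W$ for some $\sigma\in P$. In particular $A\neq0$, and (1) follows.

The points $[\sigma]$ trace a surface $\Sigma\subset\PP P=\PP^5$. By \eqref{eq:derivative}, its second osculating space is $\PP^5$, so $\Sigma$ is nondegenerate and is not a cone. From $[E,E]=0$ we get $c(\sigma,\sigma,\cdot\,)=0$, so the secant variety of $\Sigma$ lies in the cubic $c=0$. By Severi's theorem \cite{Se}, a nondegenerate surface in $\PP^5$ whose secants do not fill $\PP^5$ is a cone or the Veronese surface. This proves (2).
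\end{proof}

\section{The characteristic foliation} \label{sect:leaves}

The spaces $\cV_x$ define a saturated subsheaf $\cV\subset D$. It is the Cauchy characteristic of $D$, hence a foliation. We use its leaves to determine $B$ and the bundle $E$.

\subsection{Leaves}

\begin{lemma} \label{lem:degree}
Along a general member $C$ of $\cK$, the intersection $\cV\cap F_1\cN_1$ has constant rank and is isomorphic to $\cO(1)$. The line bundle $H=\det\cV$ is ample, and $H\cdot C=1$.
\end{lemma}

\begin{proof}
At every point of $C$, the fiber of $\cV$ commutes with the fiber of $D$. By Proposition \ref{prop:transport}, its associated graded space lies in $V\subset\bU$, and equals $V$ by dimension. So $\gr_1\cV|_C=\cO(1)$ and $\gr_2\cV|_C=\cO^{v-1}$. Ampleness follows because $M$ has Picard number one.
\end{proof}

From now on, lines are taken with respect to $H$. The construction of $f$ in the next lemma is the usual one for linear families of minimal rational tangents (see \cite{Ar}).

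\begin{lemma} \label{lem:vertex}
For general $x\in M$ and $b\in B$, there are a morphism $f:\PP^{w+1}\to M$ and points $o\neq o_\infty$ of $\PP^{w+1}$ with the following properties.
\begin{enumerate}
\item $f(o)=x$, the image of $df_o$ is $E_b$, and the lines through $o$ map to the curves parametrized by $\PP E_b\subset\cU_x$.
\item The lines through $o_\infty$ close to $\overline{oo_\infty}$ map to curves tangent to $\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\PP E_b$, the universal family is a $\PP^1$-bundle whose marked section has normal bundle $\cO(-1)$. It is therefore the blow-up of $\PP^{w+1}$ at a point $o$. The evaluation map contracts the section and gives $f$ as in (1).

Let $\ell$ be a general line through $o$; it maps to a general member of $\cK$. Along $\ell$, the differential $df$ maps $\cO(2)\oplus\cO(1)^w$ to $F_1\cN_1=\cO(2)\oplus\cO(1)^p$. It is injective at $o$, hence at every point of $\ell$. All lines close to $\ell$ map to members of $\cK$. So at a general point of $\ell$ the image of $df$ is a ruling, and it contains $\cV\cap F_1\cN_1$.

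Thus the kernel of $T\PP^{w+1}\to f^*(TM/\cV)$ has rank one near $\ell$, and it has degree one on $\ell$ by Lemma \ref{lem:degree}. Its saturation is a subsheaf $\cO(1)\subset T\PP^{w+1}$. Such a subsheaf is tangent to the lines through a point $o_\infty$. Since it is a subbundle at $o$, we have $o_\infty\neq o$.
\end{proof}

The line $\ell_b=f(\overline{oo_\infty})$ has direction $A_b$ at $x$ and is tangent to $\cV$. By Proposition \ref{prop:center} (1), these lines form a family of dimension $v-1$ through $x$ and sweep out an open part of the leaf. So a general leaf is algebraic. On a resolution of its closure the curves $\ell_b$ are free, of anticanonical degree at least $v+1$. By Proposition \ref{prop:fujita}, the normalization of the closure is $(\PP^v,\cO(1))$. The family of leaves therefore gives
$$Y\longleftarrow\widetilde M\stackrel{\pi}{\longrightarrow}M,$$
where $Y$ is a smooth variety which we shrink when necessary, $\widetilde M\to Y$ is a $\PP^v$-bundle, and $\pi$ is a birational morphism, finite on each fiber.

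Let $\Lambda$ be the fiber containing $x$, and let $y\in Y$ be its image. Then $T_yY=T_xM/\cV_x\supset D'$. The lines of $\Lambda$ through $x$ define a morphism $\PP\cV_x\to\cU_x=\PP E$ whose composition with $\tau_x$ is the inclusion. Its image is the closure of the rational section $b\mapsto A_b$. So $\PP\cV_x\to B$ is a birational morphism from a projective space to a normal variety, hence an isomorphism. We conclude that
\begin{equation} \label{eq:base}
B=\PP\cV_x\simeq\PP^{v-1},\quad\text{and $A$ extends to a subbundle }\cO(-1)\subset E .
\end{equation}

\subsection{The ramification divisor}

\begin{lemma} \label{lem:ramification}
The ramification divisor of $\pi$ is $w\Delta$, where $\Delta\to Y$ is a bundle of hyperplanes $\Lambda_\infty\subset\Lambda$. The cokernel of $d\pi|_\Lambda$ is a locally free sheaf of rank $w$ on $\Lambda_\infty$. The kernel of $d\pi$ along $\Delta$ is an integrable subbundle $\cR\subset T\Delta$ of rank $w$. For general $b\in B$ and $z=\ell_b\cap\Lambda_\infty$, the projection
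$$\psi:\cR|_{\Lambda_\infty}\longrightarrow T_yY\otimes\cO$$
maps $\cR_z$ isomorphically onto $G_b$.
\end{lemma}

Here $d\pi|_\Lambda$ denotes the map $T\widetilde M|_\Lambda\to\pi^*TM|_\Lambda$.

\begin{proof}
The ramification divisor has degree $(p+2)-(v+1)=w$ on $\Lambda$. The lines in Lemma \ref{lem:vertex} (2) depend on a parameter $t\in(\CC^w,0)$ and lift to lines in fibers of $\widetilde M\to Y$. Let $\zeta(t)$ be the point of the lifted line which corresponds to $o_\infty$. Then $\pi\circ\zeta$ is constant, while the projection of $\zeta$ to $Y$ is an immersion with tangent space $G_b$.

So $d\pi$ has corank at least $w$ at $\zeta(0)$, and its determinant vanishes there to order at least $w$. Hence the general line $\ell_b$ of $\Lambda$ meets the ramification divisor only at $\zeta(0)$. It follows that this divisor is $w$ times a hyperplane $\Lambda_\infty=\{h=0\}$, and that the corank at a general point of $\Lambda_\infty$ is exactly $w$.

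The cokernel of $d\pi|_\Lambda$ is then annihilated by $h$ at the generic point of $\Lambda_\infty$. It has a locally free resolution of length one, so it is Cohen--Macaulay. Therefore it is annihilated by $h$ everywhere, and is locally free on the smooth variety $\Lambda_\infty$. Thus $\cR$ is a vector bundle. It is tangent to $\Delta$ at general points, because the image of $\zeta$ lies in $\Delta$, and hence at all points. It is integrable because it is the kernel of $d(\pi|_\Delta)$.
\end{proof}

We identify $B$ with $\Lambda_\infty$ by projection from $x$, and write $G_z$ for $G_b$. By Proposition \ref{prop:center} (1), the map $z\mapsto G_z$ is an immersion at a general point.

\begin{lemma} \label{lem:moving}
Let $\zeta(t)$, $t\in(\CC^w,0)$, parametrize the leaf of $\cR$ through a general point $z\in\Delta$. Let $\gamma_t$ be a holomorphic family of lines in the fibers of $\Delta\to Y$ with $\zeta(t)\in\gamma_t$. Then the curves $\pi(\gamma_t)$ are not all equal.
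\end{lemma}

\begin{proof}
Otherwise a general point $z'\in\gamma_0$ moves to points $z'(t)\in\gamma_t$ with $\pi(z'(t))$ constant. As $z'(t)$ and $\zeta(t)$ have the same image in $Y$, we get $G_{z'}=G_z$. Then $G$ is constant on a line through $z$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:injective}
If $w\geq2$, the map $z\mapsto G_z$ is generically injective on $\Lambda_\infty$.
\end{lemma}

\begin{proof}
Suppose not. Then the map $G:\Delta\dashrightarrow\Gr(w,TY)$ has degree greater than one onto its image. Near a general point $z$ there is thus a local biholomorphism $\iota$ of $\Delta$ over $Y$ with $G\circ\iota=G$ and $\iota(z)\neq z$.

Both $\cR$ and $\iota^*\cR$ are integrable distributions projecting isomorphically to $G$. So $\iota^*\cR$ is the graph of a map $a:\cR\to T_{\Delta/Y}$. The Frobenius bracket of $\cR\oplus T_{\Delta/Y}$ vanishes on each summand. On $T_{\Delta/Y}\otimes\cR$ it is the derivative $V'\otimes G\to T_yY/G$, which is injective. Hence the integrability of $\iota^*\cR$ gives $a(g)\otimes g'=a(g')\otimes g$ for all $g,g'\in\cR$. Since $w\geq2$, we obtain $a=0$.

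Along the leaf $\zeta(t)$ through $z$, both $\pi(\zeta(t))$ and $\pi(\iota\zeta(t))$ are therefore constant. These two points of $M$ are distinct, because $z$ is general and $\pi|_{\Lambda_\infty}$, having $H$-degree one, is birational onto its image. Let $\gamma_t$ be the line joining $\zeta(t)$ and $\iota\zeta(t)$. By bend-and-break the curves $\pi(\gamma_t)$ are all equal, contrary to Lemma \ref{lem:moving}.
\end{proof}

\begin{lemma} \label{lem:immersion}
The map $\psi$ is injective on every fiber, and $E_b\cap\cV_x=A_b$ for every $b\in B$. Thus $G=E/A$ is a subbundle of $D'\otimes\cO_B$, isomorphic to $\cR|_{\Lambda_\infty}$.
\end{lemma}

\begin{proof}
The kernel of $\psi_z$ is $\cR_z\cap T_z\Lambda_\infty$. A line of $\Lambda_\infty$ tangent to a nonzero vector in this kernel has cuspidal image in $M$. Suppose that such a vector exists for general $y$. We claim that the lines with cuspidal image cover a dense subset of $\Lambda_\infty$.

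This is clear if $v=2$. Let $v=3$. By Proposition \ref{prop:center} (2), $G_z=\varphi(z)^2\otimes W$ for a rational map $\varphi:\Lambda_\infty\dashrightarrow\PP V$, given by forms of some degree $\delta$ without common factor. Then $\psi$ factors as
$$\cR|_{\Lambda_\infty}\stackrel{\psi_0}{\longrightarrow}\cO(-2\delta)\otimes W\stackrel{\varphi^2}{\longrightarrow}D'\otimes\cO .$$
If $\varphi$ has a base point $z$, then $\psi_z=0$ and $\cR_z=T_z\Lambda_\infty$, so every line through $z$ has cuspidal image. Otherwise $\det\psi_0$ vanishes along a curve. The finite map $\pi|_{\Lambda_\infty}$ is generically immersive on this curve, so at its general point the kernel of $\psi$ is transversal to it. The lines in these directions are infinite in number. This proves the claim.

Consequently there is an irreducible family of lines in the fibers of $\Delta\to Y$, all with cuspidal image, which dominates $\Delta$. Take a general member $\gamma_0$ and a general point $z\in\gamma_0$. The evaluation map of the family is a submersion at $(\gamma_0,z)$. So there are members $\gamma_t$ through the points $\zeta(t)$ of the leaf of $\cR$ through $z$. Their images all pass through $\pi(z)$, and hence are all equal by Lemma \ref{lem:cusp}. This contradicts Lemma \ref{lem:moving}.

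Thus $\psi$ is injective on fibers, and $\pi|_\Lambda$ is an immersion. By Lemma \ref{lem:ramification}, its normal bundle $N$ satisfies
$$T_yY\otimes\cO\subset N\subset T_yY\otimes\cO(1).$$
On a line of $\Lambda$ through $x$, the summands of $N$ therefore have degree $0$ or $1$, and the line is a standard member of $\cK$. So $\tau_x$ is an immersion along the section $\PP A$. This means that $E_b+\cV_x$ has dimension $p+1=v+w$ for every $b$, that is, $E_b\cap\cV_x=A_b$.
\end{proof}

\subsection{The splitting type}

\begin{proposition} \label{prop:splitting}
On $B\simeq\PP^{v-1}$ we have $G\simeq\cO(-k)^w$.
\end{proposition}

\begin{proof}
Consider first type $F_4$ and type $B_m$ with $m\geq4$. By Proposition \ref{prop:center} (2) and Lemma \ref{lem:immersion}, $G=\varphi^*\cO(-2)\otimes W$ for a morphism $\varphi:B\to\PP V$. By Lemma \ref{lem:injective}, $\varphi$ is birational, hence an isomorphism.

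There remain $(B_3,\alpha_2,\alpha_3)$ and $(G_2,\alpha_2,\alpha_1)$. Here $B\simeq\PP^1$, and $D'$ is a hyperplane of $T_yY$ of dimension $(k+1)w$. Put $a=-\deg G$. The bundle $G^*$ is globally generated and $D'^*$ injects into $H^0(G^*)$, so $a\geq kw$.

Let $Z$ be the normalization of the closure of $\pi(\Delta)$, and let $\widetilde Z\to Z$ be a resolution which is an isomorphism over the smooth locus. Then
$$\dim Z=\dim\Delta-w=kw+2 .$$
The rational map $\Delta\dashrightarrow\widetilde Z$ is defined along a general fiber $\Lambda_\infty$, because the fibers are curves. Its differential gives a generically bijective map
$$\mathcal T:=(T\Delta/\cR)|_{\Lambda_\infty}\longrightarrow T\widetilde Z|_{\Lambda_\infty}.$$
The bundle $\mathcal T$ is an extension of $(T_yY\otimes\cO)/G$ by $\cO(2)$. So it is nef of degree $a+2$, and it has the trivial quotient $(T_yY/D')\otimes\cO$.

Suppose that $a>kw$. Then $\Lambda_\infty$ gives a free curve on $\widetilde Z$ of $H$-degree one and anticanonical degree at least $\dim Z+1$. By Proposition \ref{prop:fujita}, $\widetilde Z=Z$ is a projective space and this curve is a line. Comparing degrees, we get $\mathcal T\simeq TZ|_{\Lambda_\infty}$. This bundle is ample, a contradiction.

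Hence $a=kw$ and $D'^*=H^0(G^*)$. This settles type $G_2$. In type $B_3$, the equality $G^{(2)}=D'$ forces both summands of $G$ to have degree $-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(b)}]
The inequality is Proposition \ref{prop:degeneration}. Assume equality. By \eqref{eq:base} and Proposition \ref{prop:splitting} there is an exact sequence
$$0\longrightarrow\cO(-1)\longrightarrow E\longrightarrow\cO(-k)^w\longrightarrow0$$
on $\PP^{v-1}$, and it splits because $H^1(\cO(k-1))=0$. The map $D_x^*\to H^0(E^*)$ is injective, and both spaces have dimension $\dim\bU$. So $\cC_x$ is the image of $\PP E$ under the complete tautological system, which is $\bS$. By Theorem \ref{thm:known}, $M$ is biholomorphic to $X$.
\end{proof}

\section{$(B_3,\alpha_1,\alpha_3)$ case} \label{sect:B3}

Here $\dim X=9$, and $\bS\subset\PP^8$ is a smooth hyperplane section of $\Gr(2,5)$. At a general point, its second osculating space is the whole space, and $II$ is the net of quadrics through a smooth cubic scroll $\Sigma\subset\PP^4$. The scroll is a hyperplane section of $\PP^1\times\PP^2$. A general quadric of the net has rank four, and its vertex is the point where a line $\PP^1\times\{\lambda\}$ meets the hyperplane. So these vertices are dense in $\Sigma$.

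\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(c)}]
Since $F_2=D_x$, Lemma \ref{lem:isotropy} shows that $\fn$ is abelian. Hence $D=TM$ and $\dim M=9$.

A general tangent hyperplane of $\cC_x$ is tangent along a linear space, whose directions form the singular locus of the corresponding quadric of $II$ (Section 3 of \cite{GH}). So the lines of $\cC_x$ through a general point are parametrized by $\Sigma$. Put $L=\tau_x^*\cO(1)$, an ample line bundle on the smooth fivefold $\cU_x$. The curves $\ell$ of $L$-degree one through a general point of $\cU_x$ form a family of dimension two, and their directions span the tangent space. In particular $(K_{\cU_x}+4L)\cdot\ell=0$, and $K_{\cU_x}+4L$ is not big.

We apply adjunction theory (Theorems 7.2.1 and 7.3.2 of \cite{BS}). If $K_{\cU_x}+4L$ is not nef, then $(\cU_x,L)$ is a projective space, a quadric or a scroll over a curve. Each of these has a family of lines of dimension at least three through a general point, which is impossible. So $K_{\cU_x}+4L$ is nef, and a multiple of it defines a morphism. This morphism contracts the curves $\ell$. Their directions span the tangent space, so the morphism is constant.

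Thus $(\cU_x,L)$ is a del Pezzo manifold, with $L^5+4=h^0(L)\geq9$. By Fujita's classification \cite{Fu90}, the only del Pezzo fivefold of degree at least five is the hyperplane section of $\Gr(2,5)$. Then $h^0(L)=9$, and $\tau_x$ is the embedding given by $|L|$. Hence $\cC_x\simeq\bS$, and Theorem \ref{thm:known} applies.
\end{proof}

\section{Finite jets} \label{sect:jets}

\subsection{$(C_m,\alpha_{i+1},\alpha_i)$ case}

By Section 4 of \cite{HK}, the variety $\bS$ is now the closure of the image of
$$s(u)=(1,u,u^2)\in\bU=\CC\oplus T\oplus N,\qquad N=\Sym^2T/\Sym^2Q,$$
where $Q\neq0$ is a subspace of codimension $i$ in $T$, and $\bU=T_oX$. Products are taken in $N$. Note that multiplication by $u\notin Q$ is injective on $T$. In this case a projective argument of the kind used in \cite{GH} and \cite{LR} suffices.

\begin{proposition} \label{prop:typeC}
Let $Z\subset\PP\bU$ be irreducible. If $Z$ agrees with $\bS$ to order four, or to order three when $i\geq2$, then $Z$ is projectively equivalent to $\bS$.
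\end{proposition}

\begin{proof}
An element $\xi\in\mathfrak{gl}(\bU)$ moves the graph of $u^2$ to first order by a polynomial map $\nu_\xi:T\to N$. Explicitly, $\nu_\xi=n-2u\,t+a\,u^2$, where $\xi s(u)=(a,t,n)$. Let $J_r$ be the space of homogeneous parts of degree $r$ of these maps. Then
\begin{align*}
J_3&=\{u\cdot(b(u^2)+\lambda(u)u):\ b\in\Hom(N,T),\ \lambda\in T^*\},\\
J_4&=\{\kappa(u^2)\,u^2:\ \kappa\in N^*\},\qquad J_r=0\ \text{ for }r\geq5 .
\end{align*}

Suppose that $Z$ agrees with $\bS$ to order $r\geq3$. Near a general point, write $Z$ as the graph of $u^2+\phi(u)+O(|u|^{r+2})$, with $\phi$ homogeneous of degree $r+1$. We claim that
\begin{equation} \label{eq:prolong}
\partial_y\phi\in J_r\quad\text{for all }y\in T .
\end{equation}
Indeed, the transformations matching the $r$-jets form a principal bundle over a dense open subset of $Z$, and the translations of $T$ act linearly on $\bS$. So there is a holomorphic curve $g_\epsilon\in\GL(\bU)$ with $g_0=1$ such that $g_\epsilon\bS$ and $Z$ have the same $r$-jet over $u=\epsilon y$. Differentiating this condition at $\epsilon=0$ shows that $\partial_y\phi$ is the part of degree $r$ of $\nu_\xi$, where $\xi=\dot g_0$. This proves the claim.

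Let $r=3$ and $i\geq2$. By \eqref{eq:prolong} and Euler's formula, $\phi=u\cdot c(u)$ for a cubic map $c:T\to T$. Differentiating, we get $y\cdot c(u)\in u\cdot T$ for all $y$. For general $u$ choose $y\notin Q+\CC u$, and work in $\Sym^2(T/\CC u)$. There the product of $y$ and $c(u)$ lies in $\Sym^2Q$, so $c(u)\in\CC u$. Thus $\phi=q(u)u^2$ for a quadratic form $q$. Now \eqref{eq:prolong} gives
$$2q(u)\,y+\partial_yq(u)\,u=b(u^2)+\lambda(u)\,u ,$$
with $b,\lambda$ depending on $y$. For $u\in Q$ this shows that $q(u)y\in\CC u$ for all $y$, so $q|_Q=0$. Hence $\phi\in J_4$, and $\phi$ is removed by the transformation $(a,t,n)\mapsto(a-\kappa(n),t,n)$, where $\kappa(u^2)=q(u)$. So $Z$ agrees with $\bS$ to order four.

Let $r\geq4$. By \eqref{eq:prolong} and Euler's formula, $\phi=q(u)u^2$ for a polynomial $q$, and $q(u)\,u\cdot y\in\CC u^2$ for all $y$. Since $\dim T\geq2$, this gives $\phi=0$. By induction on $r$, the germ of $Z$ at a very general point is a germ of $\bS$.
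\end{proof}

\subsection{A proof of Theorem \ref{thm:jets}}

\begin{proof}[Proof of Theorem \ref{thm:jets}]
For type $C_m$, combine Proposition \ref{prop:typeC} with Theorem \ref{thm:known}. In the other types we check the hypothesis of Theorem \ref{thm:main}. The $r$-jet determines the fundamental forms of order at most $r$. Moreover, if one fundamental form vanishes at general points, so do all later ones.

For $(B_3,\alpha_1,\alpha_3)$, the $2$-jet shows that $F_2=T_xM$. For $(G_2,\alpha_2,\alpha_1)$, the $4$-jet shows that the fourth fundamental form vanishes. For $(B_m,\alpha_{m-1},\alpha_m)$ and $(F_4,\alpha_2,\alpha_3)$ we use Cartan's prolongation property (Section 1 of \cite{GH}): at a general point, the partial derivatives of a component of the fourth fundamental form are components of $III$. The components of $III$ have multidegree $(2,0,1)$ in the variables $(t,c,\eta)$. Every monomial of degree four has a nonzero partial derivative of some other multidegree. So the fourth fundamental form vanishes. This proves the first assertion.

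We turn to optimality. A general quartic in $\PP^{10}$ has dimension $9$, and its variety of minimal rational tangents is irreducible of dimension $5$. So order one does not suffice for $(B_3,\alpha_1,\alpha_3)$.

Now let $X$ belong to (b), and put $n=(\dim X-w-1)/(v-1)$. Thus $n=m(m+1)/2$, $10$, $5$ in the types $B_m$, $F_4$, $G_2$. Let $M$ be a general linear section of $\Gr(v,v+n)$ of codimension $n-w-1$. It is a Fano manifold of Picard number one with $\dim M=\dim X$. For its family of lines, $\cC_x$ is a general linear section of $\PP^{v-1}\times\PP^{n-1}$ of dimension $v+w-1$. So $\cC_x$ is irreducible and spans $\PP T_xM$. Since $X$ has a covering family of lines whose directions do not span, $M\not\simeq X$.

The tangent space of $\cC_x$ at a general point is a general subspace $T\subset\CC^{v-1}\oplus\CC^{n-1}$ of dimension $v+w-1$. It surjects onto the first summand, with a kernel $Q$ of dimension $w$, and it injects into the second. The second fundamental form of the Segre variety is the tensor product of the two components. Its restriction to $T$ is therefore the system of all quadrics vanishing on $Q$, which is the second fundamental form of $\bS$. As the ambient dimensions are equal, $\cC_x$ agrees with $\bS$ to order two.
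\end{proof}

\subsection{Examples}

\begin{example} \label{ex:scrolls}
Let $m\geq3$. Take a vector bundle $E$ of rank $m$ on any smooth projective curve, twisted so that $E^*$ is sufficiently ample. A general projection of the scroll $\PP E$ to $\PP^{3m-2}$ is smooth. For a general ruling of the image, $\dim E^{(1)}=2m$ and $E^{(2)}$ is the whole space.

Let $t$ be a coordinate on the curve and $u_1,\dots,u_{m-1}$ affine coordinates on the rulings. Then $II$ is spanned by $t^2$ and the $tu_j$. The form $III$ is spanned by $m-2$ cubics $t^2\lambda_j(t,u)$, where the linear forms $\lambda_j(0,u)$ are independent. A linear change of coordinates identifies these with the fundamental forms of $\bS$ for $(B_m,\alpha_{m-1},\alpha_m)$.
\end{example}

\begin{example} \label{ex:sharp}
A general linear section of $\Gr(2,2m+1)$ of codimension $m-1$ has dimension $3m-1$. Its variety of minimal rational tangents is the scroll $\PP(\cO(-1)\oplus\cO(-2)^{m-1})\subset\PP^{3m-2}$. So the inequality in Theorem \ref{thm:main} can be strict for $X=(B_m,\alpha_{m-1},\alpha_m)$, whose dimension is $m(m+3)/2$.

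For a general intersection of three quadrics in $\PP^9$, the variety of minimal rational tangents is a general intersection of three quadrics in $\PP^5$. Its second fundamental form is the complete system of quadrics, as for the Veronese surface. So Theorem \ref{thm:main} fails for the Lagrangian Grassmannian of dimension six.
\end{example}

\end{document}
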